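# Two-weight Schatten class commutators: the true cut-off, the Sobolev endpoint, and Weyl's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Lacey–Li–Wick–Wu characterization of $[b,T]\in S^p(L^2_\mu,L^2_\lambda)$ from $p>n$ to all exponents. The new range is not vacuous: the assertion in the literature that $p\le n$ forces $b$ to be constant is false, and we find the sharp replacement. We identify the endpoint class $S^{n,\infty}$ with a weighted Sobolev space when the Bloom weight satisfies a reverse Hölder inequality with exponent $n/(n-1)$, show that no smaller exponent suffices, and prove an exact Weyl law. We also settle the case $0<p\le1$ for the Hilbert transform.

## 1. Introduction

Let $\mu,\lambda\in A_2(\mathbb R^n)$ and $\nu=(\mu/\lambda)^{1/2}\in A_2$. Except in Theorem E, $n\ge2$ and $n'=n/(n-1)$. Let $T=m(-i\nabla)$, where $m\in C^\infty(\mathbb R^n\setminus\{0\})$ is nonconstant and homogeneous of degree $0$. Each Riesz transform is an example.

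For $b\in L^1_{\rm loc}$, the commutator is defined by the form $\langle bTf,g\rangle-\langle bf,T^*g\rangle$ on $C_c^\infty$. As a map $L^2_\mu\to L^2_\lambda$ it has the same singular values $s_k$ as
$$A_b=\lambda^{1/2}[b,T]\mu^{-1/2}\quad\text{on }L^2(\mathbb R^n).$$
The class $S^{p,q}$ consists of the operators with $(s_k)\in\ell^{p,q}$, and $S^p=S^{p,p}$.

Write $f_S$ for the mean of $f$ on $S$, $\mathcal D$ for the dyadic cubes, and $\mathcal D_k$ for those of side $2^{-k}$. Put
$$R_Q=\frac1{\nu(3Q)}\int_{3Q}|b-b_{3Q}|,\qquad \mathcal W_\nu=\{b:(R_Q)_{Q\in\mathcal D}\in\ell^{n,\infty}\}.$$
The dilation $20\sqrt n$ used in [LLWW] gives the same spaces, by (6) below and Theorem A.

### Previous results

Without weights, Janson and Wolff [JW] characterized $S^p$ for $p>n$ and showed that $p\le n$ forces $b$ to be constant. The class $S^{n,\infty}$ corresponds to $\dot W^{1,n}$ [RS, CST, LMSZ, F], and Frank, Sukochev and Zanin [FSZ] proved a Weyl law. One-weight characterizations, where $\nu=1$, are in [GLW, H1, HQ]. Asymptotics up to constants on metric spaces are in [H2].

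For two weights and Riesz transforms, Lacey, Li, Wick and Wu [LLWW] proved
$$\|A_b\|_{S^p}\approx\|R\|_{\ell^p}\quad(p>n),\qquad \|A_b\|_{S^{n,\infty}}\approx\|R\|_{\ell^{n,\infty}}.$$
They left open whether $\mathcal W_\nu$ is a weighted Sobolev space, and the case $0<p\le1$ for the Hilbert transform.

Li, Liang, Shen and Wick [LLSW] extended these theorems to matrix weights. They proved $\|\nabla b/\nu\|_n\lesssim\|A_b\|_{S^{n,\infty}}$ for $b\in C^1$, and the converse for weights bounded above and below. They record that the Sobolev characterization is open even for two scalar weights.

### A counterexample to the stated cut-off

Both papers assert that $A_b\in S^n$ forces $b$ to be constant ([LLWW, Theorem 1.3] and [LLSW, Theorem C(ii)], arXiv versions). This is false.

Let $B$ be the unit disc in $\mathbb R^2$, $d(x)=\operatorname{dist}(x,\partial B)$, and $\frac12<\alpha<1$. Take $\mu=d^{-\alpha}$, $\lambda=d^\alpha$ and $b=1_B$. Both weights are in $A_2$, and $b\in{\rm VMO}_\nu$. For $x\in B$ and $y\notin B$ we have $d(x),d(y)\le|x-y|$, so
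$$\|A_b\|_{S^2}^2\lesssim\int_B\int_{B^c}\frac{d(x)^\alpha d(y)^\alpha}{|x-y|^4}\,dy\,dx\lesssim\int_Bd(x)^{2\alpha-2}dx<\infty .$$
The step that fails in [LLWW, §5] is the claim that translating the weights, with $b$ fixed, preserves the Schatten norm.

### New results

**Theorem A.** For all $0<p<\infty$, $0<q\le\infty$ and $b\in L^1_{\rm loc}$,
$$\|A_b\|_{S^{p,q}}\approx\|R\|_{\ell^{p,q}}.$$

Let $p_*(\nu)$ be the infimum of the $p$ for which $A_b\in S^p$ for some nonconstant $b$. Recall that $\nu\in RH_r$ means $((\nu^r)_S)^{1/r}\lesssim\nu_S$ for all cubes $S$.

**Theorem B (the cut-off).**

1. If $\nu\in L^r_{\rm loc}$ with $1<r<n'$ and $A_b\in S^{(n-1)r,\infty}$, then $b$ is constant. The same holds if $\nu\in L^{n'}_{\rm loc}$ and $A_b\in S^{n,q}$ with $q<\infty$.
2. This is sharp. If $1<r<n'$ and $p>(n-1)r$, there are weights with $\nu\in A_1\cap RH_r$ such that $A_b\in S^p$ for $b=1_{[0,1)^n}$.
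3. Always $p_*(\nu)>n-1$, and $p_*(\nu)$ takes every value in $(n-1,\infty)$.

Let $\dot W^{1,n}_\nu=\{b\in W^{1,1}_{\rm loc}:\nabla b/\nu\in L^n\}$. We say that $\nu$ satisfies (P) if there are $C,\kappa\ge1$ such that
$$\frac1{\nu(S)}\int_S|b-b_S|\le C\|\nabla b/\nu\|_{L^n(\kappa S)}\tag{P}$$
for all cubes $S$ and all $b\in\dot W^{1,n}_\nu$. Every $\nu\in RH_{n'}$ satisfies (P), because
$$\int_S|b-b_S|\lesssim\ell(S)\int_S|\nabla b|\le\ell(S)\|\nu\|_{L^{n'}(S)}\|\nabla b/\nu\|_{L^n(S)}\lesssim\nu(S)\|\nabla b/\nu\|_{L^n(S)}.$$

**Theorem C (the Sobolev endpoint).**

1. Suppose $\nu\in RH_{n'}$, or more generally that $\nu\in L^{n'}_{\rm loc}$ satisfies (P). Then for $b\in L^1_{\rm loc}$ we have $A_b\in S^{n,\infty}$ if and only if $b\in\dot W^{1,n}_\nu$, and
$$\|A_b\|_{S^{n,\infty}}\approx\Big(\int|\nabla b|^n\lambda^{n/2}\mu^{-n/2}\Big)^{1/n}.$$
Necessity uses only $\nu\in L^{n'}_{\rm loc}$, and sufficiency uses only (P).
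2. For arbitrary $\mu,\lambda\in A_2$, (P) is equivalent to the following localized bound. There are $C,\kappa$ such that, for all $b\in\dot W^{1,n}_\nu$, the operator $A_b$ is bounded and $\|1_SA_b1_S\|_{S^{n,\infty}}\le C\|\nabla b/\nu\|_{L^n(\kappa S)}$ for all cubes $S$.
3. For each $1<r<n'$ there is $\nu\in A_1\cap RH_r$ such that $\mathcal W_\nu$ contains an isomorphic copy of $\ell^{n,\infty}$ consisting of step functions. Its seminorm is then not equivalent to $\|Db\|_{L^s}$ for any linear map $D$ into any $L^s$ space, $1<s<\infty$.

Part 3 rules out all weighted Sobolev and Sobolev–Slobodeckij seminorms with exponent in $(1,\infty)$.

**Theorem D (Weyl's law).** If (P) holds and $b\in\dot W^{1,n}_\nu$, then
$$\lim_{k\to\infty}k\,s_k(A_b)^n=\frac1{n(2\pi)^n}\int_{\mathbb R^n}\int_{\mathbb S^{n-1}}\frac{|\nabla b(x)\cdot\nabla m(\theta)|^n}{\nu(x)^n}\,d\theta\,dx .$$

In dimension one, let $H$ be the Hilbert transform. By [B], $[b,H]:L^2_\mu\to L^2_\lambda$ is bounded exactly when $b\in{\rm BMO}_\nu$. For $z=x+iy$ put $I_z=(x-|y|,x+|y|)$.

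**Theorem E.** Let $n=1$, $0<p\le1$, $b\in{\rm BMO}_\nu$, and let $N>1/p$ be an integer. Then
$$\|[b,H]\|^p_{S^p(L^2_\mu,L^2_\lambda)}\approx\int_{\mathbb C\setminus\mathbb R}\bigg|\frac{y^N}{\nu_{I_z}}\int_{\mathbb R}\frac{b(t)\,dt}{(t-z)^{N+1}}\bigg|^p\frac{dx\,dy}{y^2}.$$

The proof of Theorem A for $p>1$ follows the Rochberg–Semmes scheme, as do [LLWW, LLSW]. The main new tool for Theorems C and D is a self-improvement of (P) combined with a counting argument (§6). It needs neither doubling nor local integrability of $\nu^{-n}$.

## 2. Preliminaries

Implicit constants may depend on $n$, $T$, the exponents, the $A_2$ constants, and the constants in (P).

Put $u=\lambda^{1/2}$ and $v=\mu^{-1/2}$, so $uv=1/\nu$. By the reverse Hölder inequality, fix $\tau>2$ with $u^\tau,v^\tau\in A_2$. Write $[f]_S=((|f|^\tau)_S)^{1/\tau}$. The mean of an $A_2$ weight on a cube is comparable to its geometric mean, and geometric means are multiplicative. Hence
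$$[u]_S[u^{-1}]_S\approx[v]_S[v^{-1}]_S\approx[u]_S[v]_S\,\nu_S\approx1.\tag1$$
Every $\sigma\in A_2$ is doubling, and for some $\varepsilon_0>0$,
$$\sigma(P)\lesssim(\ell(P)/\ell(S))^{\varepsilon_0}\sigma(S)\qquad\text{for cubes }P\subset S.\tag2$$

Call $(e_Q)_{Q\in\mathcal D}$ *admissible* if $e_Q$ is supported in a fixed dilate of $Q$ and $\|e_Q\|_s\lesssim|Q|^{1/s-1/2}$ for some fixed $s>2$. Such families are nearly weakly orthonormal in the sense of [RS], by the maximal theorem. We use the following estimates from [RS]. For admissible families, $1<p<\infty$ and $0<q\le\infty$,
$$\Big\|\sum_Qa_Q\,e_Q\otimes f_Q\Big\|_{S^{p,q}}\lesssim\|a\|_{\ell^{p,q}},\qquad\|(\langle Ae_Q,f_Q\rangle)_Q\|_{\ell^{p,q}}\lesssim\|A\|_{S^{p,q}}.\tag3$$
The case $q\ne p$ follows from $q=p$ by real interpolation. Series with rapidly decreasing coefficients can be summed in these quasi-norms by the Aoki–Rolewicz theorem.

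We have $T=cI+{\rm p.v.}\,K*$, where $K\not\equiv0$ is smooth off the origin, homogeneous of degree $-n$, and has mean zero on spheres.

Let $\mathbb E_k$ denote averaging over $\mathcal D_k$. Let $b_k$ be the mollification of $b$ at scale $2^{-k}$ by a fixed bump supported in the unit ball. On $Q\in\mathcal D_k$,
$$2^{-k}|\nabla b_k|+|b_{k+1}-b_k|\lesssim\nu_QR_Q.\tag4$$

## 3. Theorem A for $p>1$

This section is valid also for $n=1$. Define
$$\rho_Q=[(b-b_Q)u]_{3Q}[v]_{3Q}+[u]_{3Q}[(b-b_Q)v]_{3Q}.$$
Let $\mathcal G_j(Q)$ be the set of dyadic cubes in $3Q$ of side $2^{-j}\ell(Q)$.

**Lemma 1.** For $1\le s<\infty$ there is $\varepsilon>0$ with
$$\rho_Q^s\lesssim\sum_{j\ge0}2^{-j\varepsilon}\sum_{P\in\mathcal G_j(Q)}R_P^s.\tag5$$
Consequently $\|\rho\|_{\ell^{p,q}}\lesssim\|R\|_{\ell^{p,q}}$ for $1<p<\infty$.

*Proof.* Telescoping the dyadic averages gives, almost everywhere on $3Q$,
$$|b-b_Q|\lesssim\sum_{j\ge0}\sum_{P\in\mathcal G_j(Q)}\nu_PR_P1_P.$$
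Put $\sigma=v^{-\tau}\in A_2$. By (1), $\nu_P[u]_P\approx[v^{-1}]_P$ and $[v]_{3Q}\approx1/[v^{-1}]_{3Q}$. So Minkowski's inequality gives
$$[(b-b_Q)u]_{3Q}[v]_{3Q}\lesssim\sum_j\Big(\sum_{P\in\mathcal G_j(Q)}R_P^\tau\frac{\sigma(P)}{\sigma(3Q)}\Big)^{1/\tau}.$$
For fixed $j$ the ratios sum to $1$, so we may increase $\tau$ to $t=\max(\tau,s)$. By (2), the $j$th term is then $\lesssim2^{-j\varepsilon_0/t}(\sum_PR_P^s)^{1/s}$. The other half of $\rho_Q$ is symmetric, and Jensen's inequality in $j$ gives (5).

Now take $s>p$. The $s$th root of the right side of (5) is sublinear in $R$. It is bounded on $\ell^1$ and $\ell^s$, because for fixed $j$ each $P$ belongs to $\mathcal G_j(Q)$ for $3^n$ cubes $Q$. Apply the Marcinkiewicz theorem. ∎

Choose a radial $\phi\in C_c^\infty(\{\frac14<|z|<1\})$ with $\sum_k\phi(2^kz)=1$ for $z\ne0$. Let $A_Q$ be the operator with kernel
$$1_Q(x)\,u(x)\,(b(x)-b(y))\,\frac1{|Q|}(K\phi)\Big(\frac{x-y}{\ell(Q)}\Big)\,v(y).$$
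For $\mathcal F\subset\mathcal D$ put $A_{\mathcal F}=\sum_{Q\in\mathcal F}A_Q$.

**Lemma 2.** Let $1<p<\infty$ and $\rho1_{\mathcal F}\in\ell^{p,q}$.

(a) The series converges unconditionally in operator norm, and $\|A_{\mathcal F}\|_{S^{p,q}}\lesssim\|\rho1_{\mathcal F}\|_{\ell^{p,q}}$.

(b) If $|G\cap3Q|\le\eta|3Q|$ for all $Q\in\mathcal F$, then $1_GA_{\mathcal F}$ and $A_{\mathcal F}1_G$ satisfy this bound with an extra factor $\eta^{c_0}$, for a fixed $c_0>0$.

(c) If $\mathcal F=\mathcal D$, then $A_{\mathcal F}=A_b$.

*Proof.* The kernel is supported in $Q\times3Q$, where $(x-y)/\ell(Q)\in[-2,2]^n$. Expand $K\phi$ in a Fourier series on $[-2,2]^n$. Its coefficients decrease rapidly. Write $b(x)-b(y)=(b(x)-b_Q)-(b(y)-b_Q)$. Each Fourier mode then gives two terms $\rho_Q\,e_Q\otimes f_Q$, where the families are supported in $3Q$ and admissible with exponent $\tau$, uniformly in the mode. Now (3) gives the bound in (a). Applied to tails in $\ell^{p+1}$, it also gives the convergence.

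For (b), fix $2<s<\tau$. Hölder's inequality gives $\|1_Ge_Q\|_s\lesssim\eta^{1/s-1/\tau}|Q|^{1/s-1/2}$, and likewise for $f_Q$.

For (c), summing over $2^{-M}\le\ell(Q)\le2^M$ replaces $K$ by a smooth radial truncation $K^M$. For $f\in C_c^\infty$ we have $K^M*f\to(T-c)f$ locally uniformly, and likewise for the adjoint. So the truncated commutator forms converge to that of $[b,T]$. ∎

Lemmas 1 and 2 prove the upper bound in Theorem A.

For the lower bound we expand $1/K$, an idea of Janson [J]. By homogeneity, choose $z_0$ so far from the origin that $K$ is smooth and nonzero on $z_0+[-2,2]^n$. Then
$$1/K(z_0+z)=\sum_{l\in\mathbb Z^n}d_le^{\pi il\cdot z/2}\qquad(z\in[-1,1]^n),$$
with $d_l$ rapidly decreasing. For any cube $S$ of side $\ell$, put $S'=S-\ell z_0$. On $S\times S'$,
$$|S|^{-1}=K(x-y)\sum_ld_l\,e^{\pi il\cdot((x-y)/\ell-z_0)/2}.$$
Multiply by $b(x)-b(y)$ and by a suitable unimodular function of $x$, and integrate. If $A_b$ is bounded, this gives
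$$\int_S|b-b_{S'}|=\sum_ld_l\langle A_b(f_l/v),g_l/u\rangle,\qquad|f_l|=1_{S'},\quad|g_l|=1_S.$$
Here the kernel formula extends to bounded functions with separated compact supports by mollification. Normalizing with (1) and doubling, we get
$$\frac1{\nu(S)}\int_S|b-b_S|\lesssim\sum_l|d_l|\,|\langle A_be_{S,l},h_{S,l}\rangle|,\tag6$$
where $e_{S,l}$ and $h_{S,l}$ are supported in $S'$ and $S$ and have $L^\tau$ norm $|S|^{1/\tau-1/2}$. Take $S=3Q$, or any larger fixed dilate, and apply (3). ∎

## 4. Regularity and rigidity

Fix $S=[-M,M)^n$ with $M\in\mathbb N$, and put $\Sigma_k^{(p)}=\sum_{Q\in\mathcal D_k,\,Q\subset S}R_Q^p$. We average over scales, in the spirit of the unweighted theory [CST].

There are at most $C_S2^{nL}$ cubes of generations $1,\dots,L$ in $S$. Therefore $\sum_{k=1}^L\Sigma_k^{(p)}\le(1+\log(C_S2^{nL}))\|R\|^p_{\ell^{p,\infty}}$, and so
$$\liminf_{k\to\infty}\Sigma_k^{(p)}\le n\|R\|_{\ell^{p,\infty}}^p.\tag7$$

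**Necessity in Theorem C(1).** Let $\nu\in L^{n'}_{\rm loc}$ and $R\in\ell^{n,\infty}$. By (4), the field $V_k=\nabla b_k/\mathbb E_k\nu$ satisfies $\int_S|V_k|^n\lesssim\Sigma_k^{(n)}$. Along a subsequence realizing the lower limit in (7), $V_k$ converges weakly in $L^n(S)$ to some $V$. Since $\mathbb E_k\nu\to\nu$ in $L^{n'}(S)$, we get $\nabla b=\nu V$ as distributions inside $S$. Thus $b\in W^{1,1}_{\rm loc}$ and
$$\int_S|\nabla b/\nu|^n\lesssim\liminf_k\Sigma_k^{(n)}\lesssim\|R\|^n_{\ell^{n,\infty}}.\tag8$$
Let $M\to\infty$ and use §3. ∎

**Proof of Theorem B(1).** By §3 we may work with $R$ in place of $A_b$.

Suppose $\nu\in L^{n'}_{\rm loc}$ and $R\in\ell^{n,q}$ with $q<\infty$. Deleting finitely many terms makes $\|R\|_{\ell^{n,\infty}}$ arbitrarily small and does not change the left side of (7). So $\nabla b=0$ by (8).

Now let $1<r<n'$, $p=(n-1)r$ and $R\in\ell^{p,\infty}$. Then $1<p<n$, so $p'>r$. Write $x=(x_1,x')$, and let $\mathcal C_k(x')$ be the column of cubes of $\mathcal D_k$ in $S$ that meet $\mathbb R\times\{x'\}$. Put
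$$F_k(x')=2^{k/r}\Big(\sum_{Q\in\mathcal C_k(x')}R_Q^p\Big)^{1/p},\qquad J_kf(x')=2^{-k/r}\Big(\sum_{Q\in\mathcal C_k(x')}|f_Q|^{p'}\Big)^{1/p'}.$$
Since $p/r=n-1$, we have $\int F_k^p\,dx'=\Sigma_k^{(p)}$, which is bounded along a subsequence by (7).

Since $p'>r$, we have $\|J_kf\|_{L^r(dx')}\le\|f\|_{L^r(S)}$. For bounded $f$ we also have $J_kf=O(2^{k(1/p'-1/r)})\to0$. By sublinearity and density, $J_k\nu\to0$ in $L^r$.

Adjacent cubes satisfy $|b_Q-b_{Q'}|\lesssim\nu_QR_Q$. Summing along the column and using Hölder's inequality,
$$|\mathbb E_kb(x_1,x')-\mathbb E_kb(y_1,x')|\lesssim F_k(x')\,J_k\nu(x').$$
The right side tends to $0$ in measure along the subsequence. Hence $b$ does not depend on $x_1$ in $S$. The same holds for every coordinate and every $M$, so $b$ is constant. ∎

Every $A_2$ weight lies in $L^r_{\rm loc}$ for some $r\in(1,n')$, so $p_*(\nu)\ge(n-1)r>n-1$.

This also **completes Theorem A**. If $p\le1$ and either side is finite, then that side is finite for the indices $((n-1)r,\infty)$. So $b$ is constant and both sides vanish.

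## 5. Examples

Any $\nu\in A_2$ arises from the pair $\mu=\nu$, $\lambda=1/\nu$.

### Cut-off below $n$

For $0<\alpha<1$ let $\nu(x)=\sum_{i=1}^n\operatorname{dist}(x_i,\mathbb Z)^{-\alpha}$. This is a sum of $A_1$ weights. If $r>1$ and $\alpha r<1$, then also $\nu^r\in A_1$, so $\nu\in RH_r$.

For $c=(c_l)_{l\in\mathbb Z^n}$ let $b=\sum_lc_l1_{Q_l}$, where $Q_l=2l+[0,1)^n$. We claim that
$$\|R\|_{\ell^{p,q}}\approx\|c\|_{\ell^{p,q}}\qquad\text{for }p>(n-1)/\alpha.\tag9$$

The lower bound holds because $R_{Q_l}\approx|c_l|$.

For the upper bound, first let $k\ge0$ and $Q\in\mathcal D_k$. Then $R_Q=0$ unless $3Q$ meets some $\partial Q_l$. Each $\partial Q_l$ meets $O(2^{k(n-1)})$ such cubes $3Q$, and $\nu\gtrsim2^{k\alpha}$ on them. Hence
$$\sum_{Q\in\mathcal D_k}R_Q^p\lesssim2^{k(n-1-\alpha p)}\|c\|_{\ell^p}^p.$$
For $k<0$, Jensen's inequality and $\nu\ge1$ bound the same sum by $C2^{kn}\|c\|_{\ell^p}^p$. Summing in $k$ and interpolating proves (9).

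Given $1<r<n'$ and $p>(n-1)r$, choose $(n-1)/p<\alpha<1/r$. Then (9) and Theorem A prove **Theorem B(2)**.

Taking $p=n$ and $q=\infty$ proves **Theorem C(3)**, since the nonreflexive Banach space $\ell^{n,\infty}$ does not embed in a reflexive $L^s$.

For $\alpha>1/n'$, (9) and Theorem B(1) give $p_*(\nu)=(n-1)/\alpha$. This covers all values in $(n-1,n)$. The value $n$ occurs for $\nu=1$.

### Cut-off above $n$

Fix $p_0>n$ and put $\alpha=1-(n-1)/p_0$, so that $\alpha p_0>1$. Enumerate the hyperplanes $\{x_i=t\}$, $1\le i\le n$, $t\in\mathbb Q$, as $\Pi_1,\Pi_2,\dots$. Let
$$w=1+\sum_j2^{-j}\operatorname{dist}(\cdot,\Pi_j)^{-\alpha}\in A_1,\qquad\nu=1/w.$$
We show that $p_*(\nu)=p_0$.

Let $b\in C_c^1$ and $p>p_0$. For $k\ge0$, sum over the $Q\in\mathcal D_k$ in a fixed bounded set. Minkowski's inequality in $j$ gives
$$\sum_Qw_Q^p\lesssim2^{kn}+2^{k(n-1)}\sum_{i\ge1}(i2^{-k})^{-\alpha p}\lesssim2^{k(n-1+\alpha p)}.$$
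Since $R_Q\lesssim2^{-k}w_Q$ and $p(1-\alpha)>n-1$, these generations contribute a finite amount to $\sum R_Q^p$. Each generation $k<0$ contributes $O(2^{kn})$, because $w_Q\lesssim1$ there. So $R\in\ell^p$.

Conversely, suppose $b\in L^1_{\rm loc}$ has $R\in\ell^{p_0}$. If $Q\in\mathcal D_k$ meets $\Pi_j$, then $\nu_Q\le C_j2^{-k\alpha}$. By (4), $b_k$ converges uniformly on $\Pi_j$, and
$$\int_{\Pi_j}|\nabla b_k|^{p_0}\le C_j'\sum_{Q\in\mathcal D_k}R_Q^{p_0}\to0.$$
So the limit is constant on $\Pi_j$. Nonparallel hyperplanes intersect, so this constant $c$ does not depend on $j$.

Using only $\nu\le1$ in (4) and summing over the generations $\ge k$, we get
$$\|b_k-c\|_{L^{p_0}(\Pi_j)}\lesssim2^{-k(n-1)/p_0}\|R\|_{\ell^{p_0}}$$
uniformly in $j$. By continuity of $b_k$ and Fatou's lemma, this holds on $\{x_1=t\}$ for every real $t$. Integrating over $t$ in a bounded interval and letting $k\to\infty$ gives $b=c$. This proves **Theorem B(3)**. ∎

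## 6. The Sobolev upper bound

Assume (P), let $b\in\dot W^{1,n}_\nu$, and put $d\omega=|\nabla b/\nu|^n\,dx$. The next lemma says that energy concentrated near one point contributes little to the oscillation.

**Lemma 3.** There are $\Lambda\ge3$ and $\delta>0$ such that, for all $Q\in\mathcal D$ and all $z\in\mathbb R^n$,
$$\rho_Q^n\lesssim\int_{\Lambda Q}\Big(\frac{|x-z|}{\ell(Q)}\Big)^\delta d\omega(x).$$

*Proof.* We first prove this for $R_Q$, with dilation $\Lambda_0=9\kappa+12$ and any sufficiently small $\delta$.

If $z\notin(3\kappa+2)Q$, then $|x-z|\ge\ell(Q)$ on $3\kappa Q$, and (P) suffices.

Otherwise let $S_i$ be the closed cube with centre $z$ and side $2^{-i}(3\kappa+5)\ell(Q)$. Then $3Q\subset S_0$, and $S_{-1}\subset\Lambda_0Q$ up to a null set. For $i\ge0$ put
$$X_i=S_i\setminus S_{i+2},\qquad X_i^*=S_{i-1}\setminus S_{i+3},\qquad a_i=\nu(S_i)\,\omega(X_i^*)^{1/n}.$$
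Tile $X_i$ by cubes $P$ of side $\ell(S_i)/M$, where $M>24\kappa$ is a fixed multiple of $8$. Then $3\kappa P\subset X_i^*$. Because $n\ge2$, any two tiles are joined by a chain of adjacent tiles. Applying (P) to the boundedly many cubes $3P$ gives
$$\int_{X_i}|b-b_{X_i}|\lesssim a_i.$$
Since $|X_i\cap X_{i+1}|\approx|S_i|$, it follows that $|b_{X_{i+1}}-b_{X_i}|\lesssim(a_i+a_{i+1})/|S_i|$. Therefore
$$\int_{S_0}|b-b_{X_0}|\lesssim\sum_{i\ge0}|S_i|\sum_{j=0}^i\frac{a_j}{|S_j|}\lesssim\sum_{j\ge0}a_j.$$
By (2), $\nu(S_j)\lesssim2^{-j\delta}\nu(3Q)$ for all small $\delta$. Jensen's inequality then gives $R_Q^n\lesssim\sum_j2^{-j\delta}\omega(X_j^*)$. The sets $X_j^*$ have bounded overlap, and $|x-z|\approx2^{-j}\ell(Q)$ on $X_j^*$. This proves the claim for $R_Q$.

Now use (5) with $s=n$, choose $\delta<\varepsilon$, and apply the claim to every $P\in\mathcal G_j(Q)$ with the same $z$. For fixed $j$, the cubes $\Lambda_0P$ have bounded overlap and lie in $\Lambda Q$, where $\Lambda=\Lambda_0+3$. The remaining factor is $\sum_j2^{-j(\varepsilon-\delta)}<\infty$. ∎

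**Lemma 4.** For any finite Borel measure $\omega$, the numbers
$$\gamma_Q=\inf_z\Big(\int_{\Lambda Q}\big(|x-z|/\ell(Q)\big)^\delta d\omega\Big)^{1/n}$$
satisfy $\|\gamma\|_{\ell^{n,\infty}}^n\lesssim\omega(\mathbb R^n)$.

*Proof.* Each $\Lambda Q$ lies in a cube of comparable size from one of $3^n$ shifted dyadic grids, and this assignment has bounded multiplicity. So we may work in one grid with $\Lambda=1$.

Let $Q^0=Q$, and let $Q^{i+1}$ be a child of $Q^i$ of largest measure, with ties broken by a fixed rule. Put $\beta_Q=\omega(Q\setminus Q^1)^{1/n}$. Taking $z\in\bigcap_i\overline{Q^i}$ gives
$$\gamma_Q\lesssim\sum_{i\ge0}2^{-i\delta/n}\beta_{Q^i}.$$
Each map $Q\mapsto Q^i$ is injective, and $\ell^{n,\infty}$ is normable. So it suffices to bound $\beta$.

Fix $t>0$ and call a cube *heavy* if its measure exceeds $2^{-n}t^n$. If $\beta_Q>t$, then $Q$ has two heavy children.

Take $L$ distinct cubes with $\beta_Q>t$ and process them in order of nonincreasing size. We maintain a disjoint family of heavy children of processed cubes. The next cube $Q$ meets at most one member of the family, since a member meeting $Q$ must contain it. Remove that member, if there is one, and add two heavy children of $Q$.

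We end with at least $L$ disjoint heavy cubes. Hence $L\le2^nt^{-n}\omega(\mathbb R^n)$. ∎

Apply Lemma 4 to $\omega$ restricted to $\bigcup_{Q\in\mathcal F}\Lambda Q$. With Lemmas 2 and 3 this yields, for every $\mathcal F\subset\mathcal D$,
$$\|A_{\mathcal F}\|_{S^{n,\infty}}\lesssim\|\rho1_{\mathcal F}\|_{\ell^{n,\infty}}\lesssim\omega\Big(\bigcup_{Q\in\mathcal F}\Lambda Q\Big)^{1/n}.\tag{10}$$

Taking $\mathcal F=\mathcal D$ **completes Theorem C(1)**.

**Proof of Theorem C(2).** We have $1_SA_Q1_S=0$ unless $Q$ meets $S$ and $\ell(Q)\le4\sqrt n\,\ell(S)$. For such $Q$, the cube $\Lambda Q$ lies in a fixed dilate of $S$. So under (P), (10) gives the localized bound.

Conversely, the test functions in (6) have $L^2$ norm at most $1$ and are supported in a fixed dilate $\tilde S$ of $S$. So the left side of (P) is $\lesssim\|1_{\tilde S}A_b1_{\tilde S}\|$, and the localized bound implies (P). ∎

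## 7. Weyl's law

Put $\Delta(A)=\limsup_kk^{1/n}s_k(A)$. The inequality $s_{k+l-1}(A+B)\le s_k(A)+s_l(B)$ shows that $\Delta(A+B)\lesssim\Delta(A)+\Delta(B)$. It also gives the standard perturbation principle of Birman and Solomyak:

> If $\lim_kk^{1/n}s_k(A_j)=L_j$, $L_j\to L$ and $\Delta(A-A_j)\to0$, then $\lim_kk^{1/n}s_k(A)=L$.

**Lemma 5.** Under the hypotheses of §6, every measurable set $G$ satisfies
$$\Delta(1_GA_b)+\Delta(A_b1_G)\lesssim\omega(G)^{1/n}.$$

*Proof.* Fix $\eta\in(0,1)$ and $M\ge1$, and split $\mathcal D$ into three families.

Let $\mathcal F_1$ consist of the cubes with $|G\cap3Q|\le\eta|3Q|$. By Lemma 2(b) and (10), it contributes $O(\eta^{c_0}\omega(\mathbb R^n)^{1/n})$.

Let $\mathcal F_2$ consist of the remaining cubes with $\ell(Q)\ge1/M$ and $\Lambda Q\cap B(0,M)\ne\emptyset$. For these, $|x|\le C_M\ell(Q)$ on $\Lambda Q$. Lemma 3 with $z=0$ gives
$$\sum_{Q\in\mathcal F_2}\rho_Q^n\lesssim\int\sum_{k:\,2^k\ge|x|/C_M}(2^{-k}|x|)^\delta\,d\omega(x)<\infty.$$
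So $A_{\mathcal F_2}\in S^n$ by Lemma 2(a), and $\Delta(A_{\mathcal F_2})=0$.

Let $\mathcal F_3$ be the rest. By (10) it contributes $O(\omega(U_M)^{1/n})$, where $U_M=\bigcup_{Q\in\mathcal F_3}\Lambda Q$. The sets $U_M$ decrease as $M$ grows. A point in all of them lies in arbitrarily small cubes $\Lambda Q$ with $|G\cap3Q|>\eta|3Q|$, so it is not a density point of $G^c$. Since $\omega$ is finite and absolutely continuous, $\lim_M\omega(U_M)\le\omega(G)$.

Let $M\to\infty$ and then $\eta\to0$. ∎

**Proof of Theorem D.** Define a continuous seminorm on vector fields in $L^n$ by
$$\mathcal I(V)^n=\frac1{n(2\pi)^n}\int_{\mathbb R^n}\int_{\mathbb S^{n-1}}|V(x)\cdot\nabla m(\theta)|^n\,d\theta\,dx.$$

We use the Birman–Solomyak theorem ([BS]; see also [Po, Theorem 6.1]). A classical pseudodifferential operator of order $-1$ with compactly supported kernel and principal symbol $a$ satisfies
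$$\lim_k k\,s_k^n=\frac1{n(2\pi)^n}\int_{\mathbb R^n}\int_{\mathbb S^{n-1}}|a(x,\theta)|^n\,d\theta\,dx.$$
For $f,g,\beta\in C_c^\infty$, the operator $f[\beta,T]g$ is of this type, with $a=ifg\,\nabla\beta\cdot\nabla m$. Hence
$$\lim_kk^{1/n}s_k(f[\beta,T]g)=\mathcal I(fg\nabla\beta).\tag{11}$$
We extend this three times by the perturbation principle.

*Step 1.* The unweighted case of Theorem C gives $\|[\beta,T]\|_{S^{n,\infty}}\lesssim\|\nabla\beta\|_n$. So (11) extends by mollification to $f,g\in C_c$ and $\beta\in C_c^1$.

*Step 2.* Let $f,g$ be continuous on a compact set $F$ and zero off $F$. Extend $f|_F$ and $g|_F$ to uniformly bounded $f_j,g_j\in C_c$ supported in the $1/j$-neighbourhood $F_j$ of $F$. The unweighted case of Lemma 5 gives
$$\Delta(f_j[\beta,T]g_j-f[\beta,T]g)\lesssim\|\nabla\beta\|_{L^n(F_j\setminus F)}\to0.$$
So (11) holds for such $f,g$.

*Step 3.* Let $\epsilon>0$. We use Lusin's theorem and its $C^1$ version for $W^{1,1}_{\rm loc}$ functions [EG, §6.6]. They give a compact $F$ with $\omega(F^c)<\epsilon$, and $\beta\in C_c^1$, such that $u|_F$ and $v|_F$ are continuous and $b=\beta$ on $F$. Then $\nabla b=\nabla\beta$ almost everywhere on $F$.

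Comparing the expansions of Lemma 2 term by term gives
$$1_FA_b1_F=(u1_F)[\beta,T](v1_F).$$
By Step 2, this operator has limit $\mathcal I(1_F\nabla b/\nu)$. By Lemma 5, $\Delta(A_b-1_FA_b1_F)\lesssim\epsilon^{1/n}$. Let $\epsilon\to0$. ∎

## 8. The Hilbert transform: proof of Theorem E

For $\sigma\in A_2(\mathbb R)$, let $h_\sigma$ be an outer function in the upper half-plane $\mathbb C_+$ with $|h_\sigma|^2=\sigma$ on $\mathbb R$. Put $H^2_\sigma=h_\sigma^{-1}H^2$. Let $\mathcal R$ be the rational functions vanishing at infinity with all poles in the lower half-plane. We use these standard facts (see [G]):

- $L^2_\sigma$ is the topological direct sum of $H^2_\sigma$ and its complex conjugate.
- $\mathcal R$ is dense in $H^2_\sigma$.
- $f(\cdot+i\epsilon)\to f$ in $L^2_\sigma$ for $f\in H^2_\sigma$.
- The Poisson integral of $\sigma$ at $z$, and $|h_\sigma(z)|^2$, are both comparable to $\sigma_{I_z}$.

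Put $O=h_\mu h_{1/\lambda}$. Then $|O|=\nu$ on $\mathbb R$, $|O(z)|\approx\nu_{I_z}$, and $(z+i)^{-2}O^{\pm1}\in H^1$.

**Step 1: reduction to an unweighted Hankel form.** The bilinear form of the commutator on $L^2_\mu\times L^2_{1/\lambda}$ is
$$B(f,g)=\int b\,(gHf+fHg)\qquad(f,g\in C_c^\infty).$$
Since $\nu\in A_{2-\epsilon}$ for some $\epsilon\in(0,1)$ and $b\in{\rm BMO}_\nu$, we have $\int_{-M}^M|b|=O(M^{2-\epsilon})$. Smooth cut-offs of $f\in\mathcal R+\overline{\mathcal R}$ have Hilbert transforms that are uniformly $O(\log(2+|t|)/(1+|t|))$. So the formula extends to $\mathcal R+\overline{\mathcal R}$ by dominated convergence.

Thus the mixed blocks of $B$ vanish, and $B(f,g)=-2i\int bfg$ on $\mathcal R\times\mathcal R$. The $S^p$ quasi-norm of $B$ is comparable to the sum of those of its two diagonal blocks. We show that the analytic block gives the integral over the lower half-plane in Theorem E. Replacing $b$ by $\bar b$ then treats the other block.

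The form $(F,G)\mapsto B(F/h_\mu,G/h_{1/\lambda})$ is bounded on $H^2\times H^2$. It is unchanged when a factor $(t-i)/(t+i)$ is moved from $F$ to $G$. By Nehari's theorem it equals $-2i\int\psi FG$ for some $\psi\in L^\infty$.

For $z\in\mathbb C_+$ put $k_z(t)=(t-\bar z)^{-N-1}$ and
$$\Phi(z)=\int\psi k_z,\qquad\Psi(z)=\int\psi Ok_z=\int bk_z.$$
Both functions are antiholomorphic. By the theorem of Peller and Semmes ([Pe, Chapter 6], [S]), the $p$th power of the $S^p$ quasi-norm of this Hankel form is comparable to $\int_{\mathbb C_+}|\Phi|^py^{Np-2}\,dA$. It remains to prove
$$\int_{\mathbb C_+}|\Phi|^py^{Np-2}\,dA\approx\int_{\mathbb C_+}|\Psi/O|^py^{Np-2}\,dA.\tag{12}$$

**Step 2: pointwise bounds.** Write $\zeta=\xi+i\eta$. For $F\in H^1$, Cauchy's formula on horizontal lines followed by Taylor's formula gives
$$F(t+2i\epsilon)=c_N\int_{\eta>\epsilon}F(\zeta)k_\zeta(t)(\eta-\epsilon)^{N-1}\,dA(\zeta).$$
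We integrate this against $\psi$ with $F=Ok_z$, and against $\psi O$ with $F=k_z/O$.

To justify Fubini's theorem, note that $\int|k_\zeta|\lesssim\eta^{-N}$ and $\int\nu|k_\zeta|\lesssim\eta^{-N}|O(\zeta)|$. Also $\int_{\eta>\epsilon}(1+|O|)|k_z|\eta^{-1}dA<\infty$, because $N\ge2$ and $(\zeta+i)^{-2}O\in H^1$.

We may then let $\epsilon\to0$ on the left. In the first case this holds because $F\in H^1$. In the second it holds because $F$ is a product of elements of $H^2_\mu$ and $H^2_{1/\lambda}$. We obtain
$$|\Psi(z)|\lesssim\int_{\mathbb C_+}|\Phi Ok_z|\,\eta^{N-1}dA,\qquad|\Phi(z)|\lesssim\int_{\mathbb C_+}|\Psi k_z/O|\,\eta^{N-1}dA.\tag{13}$$

Each integrand is $|h|\eta^{N-1}$ with $h$ holomorphic. Put $Y=\int|h|^p\eta^{(N+1)p-2}dA$. Subharmonicity gives $|h(\zeta)|\eta^{N+1}\lesssim Y^{1/p}$. Since $p\le1$, it follows that
$$\Big(\int|h|\eta^{N-1}dA\Big)^p\lesssim\int|h|^p\eta^{(N+1)p-2}dA.\tag{14}$$

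**Step 3: integration.** We claim that for $\sigma\in A_2$,
$$\int_{\mathbb C_+}\frac{y^{Np-2}\,dA(z)}{(\sigma_{I_z})^p\,|\zeta-\bar z|^{(N+1)p}}\lesssim\sigma(I_\zeta)^{-p}.\tag{15}$$
Consider the region $2^j\eta\le|\zeta-\bar z|<2^{j+1}\eta$, where $j\ge0$. There $x\in J:=2^{j+1}I_\zeta$ and $y<|J|$. For fixed $y$, the bound $1/\sigma_{I_z}\le(\sigma^{-1})_{I_z}$, Jensen's inequality and the $A_2$ condition give
$$\int_J(\sigma_{I_z})^{-p}dx\lesssim|J|\,(\sigma_J)^{-p}.$$
Since $Np>1$, the region contributes $O(\sigma(J)^{-p})$. Summing in $j$ with (2) proves (15).

Raise both inequalities in (13) to the power $p$ and apply (14). Integrate the first against $(\nu_{I_z})^{-p}y^{Np-2}dA(z)$, using (15) with $\sigma=\nu$ and $\nu(I_\zeta)\approx\eta|O(\zeta)|$. Integrate the second against $y^{Np-2}dA(z)$, using (15) with $\sigma=1$. This gives the two inequalities in (12). ∎
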